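\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\fa}{\mathfrak a}

\title[A short proof of the $L^p$-$L^q$ multiplier theorem]{A short proof of the $L^p$-$L^q$ Fourier multiplier theorem on Riemannian symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rana and Ruzhansky proved that a symbol in weak $L^r$ of the Plancherel measure is an $L^p\to L^q$ Fourier multiplier on any Riemannian symmetric space of noncompact type, where $1<p\le 2\le q<\infty$ and $1/r=1/p-1/q$. We derive this theorem directly from the Plancherel formula and one identity for the powers of a positive number. The proof needs no interpolation theorem, no Hausdorff-Young or Paley inequality, and no rearrangements. It gives the constant $\sqrt{(q-1)/(p-1)}$ on every such space.
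\end{abstract}

\maketitle

\section{Introduction}

When the exponents $p$ and $q$ lie on opposite sides of $2$, the size of a symbol is enough to ensure that its Fourier multiplier maps $L^p$ to $L^q$. No smoothness is needed. The model result is due to H\"ormander.

\begin{theorem}[{\cite[Theorem 1.11]{Hor60}}]\label{thm_hor}
Let $1<p\le 2\le q<\infty$, and let $m$ be a measurable function on $\R^N$ with
\[
\sup_{\alpha>0}\alpha\,\big|\{\xi\in\R^N:|m(\xi)|>\alpha\}\big|^{\frac1p-\frac1q}<\infty .
\]
Then the Fourier multiplier with symbol $m$ is bounded from $L^p(\R^N)$ to $L^q(\R^N)$.
\end{theorem}

Analogues are known on unimodular groups \cite{AR20,RT24} and on quantum groups \cite{Zha23}. On symmetric spaces of noncompact type, $L^p\to L^q$ estimates were first studied for particular functions of the Laplace-Beltrami operator, as in \cite{CGM93}. The counterpart of Theorem \ref{thm_hor} was obtained by Rana and Ruzhansky \cite{RR24}. The purpose of this article is to give a short and elementary proof of their theorem.

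\subsection{The multiplier theorem}
Let $\X=G/K$ be a Riemannian symmetric space of noncompact type and of any rank. The notation is recalled in Section \ref{sec_prelim}. We regard the Fourier transform of $f$ as a function $\lambda\mapsto\widetilde f(\lambda)$ on $\fa^*$ with values in $L^2(K)$, and we write
\[
d\mu(\lambda)=|W|^{-1}|c(\lambda)|^{-2}\,d\lambda
\]
for the Plancherel measure. A bounded Weyl-invariant function $m$ defines an operator $T_m$ on $L^2(\X)$ by $\widetilde{T_mf}=m\widetilde f$. By the Plancherel formula, this is equivalent to
\begin{equation}\label{def_Tm}
\int_\X T_mf(x)\,\overline{g(x)}\,dx=\int_{\fa^*}m(\lambda)\,\langle\widetilde f(\lambda),\widetilde g(\lambda)\rangle_{L^2(K)}\,d\mu(\lambda),\qquad f,g\in C_c^\infty(\X).
\end{equation}
For a general measurable $m$, possibly unbounded, we take \eqref{def_Tm} as the definition of $T_m$. Put
\[
\|m\|_{r,\infty}=\sup_{\alpha>0}\alpha\,\mu\{\lambda\in\fa^*:|m(\lambda)|>\alpha\}^{\frac1r},
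\]
which is read as the essential supremum of $|m|$ when $r=\infty$.

\begin{theorem}\label{thm_main}
Let $1<p\le2\le q<\infty$ and $1/r=1/p-1/q$. Let $m:\fa^*\to\C$ be measurable with $\|m\|_{r,\infty}<\infty$. Then the right-hand side of \eqref{def_Tm} converges absolutely, there is a unique bounded operator $T_m:L^p(\X)\to L^q(\X)$ satisfying \eqref{def_Tm}, and
\begin{equation}\label{eqn_main}
\|T_mf\|_{L^q(\X)}\le\sqrt{\frac{q-1}{p-1}}\;\|m\|_{r,\infty}\,\|f\|_{L^p(\X)}\qquad\text{for all }f\in L^p(\X).
\end{equation}
\end{theorem}

Since $|W|\ge1$, this contains \cite[Theorem 1.2]{RR24}, with $C_{p,q}=\sqrt{(q-1)/(p-1)}$.

We know of three earlier routes to an estimate of this kind.
\begin{enumerate}
\item The proof in \cite{RR24} follows H\"ormander's plan. Interpolation of mixed norm spaces gives a Hausdorff-Young inequality, and the Marcinkiewicz theorem gives a Paley inequality. These are combined by Stein-Weiss interpolation, and the cases $p\le q'$ and $p\geq q'$ are exchanged by duality.
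\item Zhang \cite{Zha23} found a shorter argument in the noncommutative setting; see also Ruzhansky and Tulenov \cite{RT24}. It avoids Paley's inequality. It uses real interpolation to obtain Hausdorff-Young inequalities in Lorentz spaces, for the Fourier transform and for its inverse, and then applies the H\"older and embedding inequalities for those spaces.
\item Chemin and Xu \cite{CX97} and Rumin \cite{Rum09} prove $L^2\to L^q$ estimates by carrying out the real interpolation by hand. They estimate each level set of the function by cutting its spectrum at a point that depends on the level. The general case can be reached from there by duality and composition.
\end{enumerate}
The proof below uses none of these interpolation theorems or Lorentz space inequalities, and it does not examine the level sets of $f$ or $T_mf$. We substitute into one scalar identity and integrate.

\subsection{A weighted Plancherel inequality}
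Theorem \ref{thm_main} follows by the Cauchy-Schwarz inequality from the next result.

\begin{theorem}\label{thm_weight}
Let $1<p\le2$, and let $u:\fa^*\to[0,\infty)$ be measurable with $\mu\{u>s\}\le1/s$ for all $s>0$. Then, with the convention $u^0=1$,
\begin{equation}\label{eqn_weight}
\int_{\fa^*}u(\lambda)^{\frac2p-1}\,\|\widetilde f(\lambda)\|_{L^2(K)}^2\,d\mu(\lambda)\le\frac1{p-1}\,\|f\|_{L^p(\X)}^2\qquad\text{for all }f\in C_c(\X).
\end{equation}
\end{theorem}

This is an inequality of the classical Hardy-Littlewood-Pitt type; see \cite{MRSS04,KPRS24} for related results on symmetric spaces. Our contribution is its proof, which rests on the identity
\begin{equation}\label{eqn_scalar}
t=\int_\R t^{i\tau}\,\frac{d\tau}{\pi(1+\tau^2)}+\Big(t-\frac1t\Big)_+,\qquad t>0.
\end{equation}
The integral equals $e^{-|\log t|}=\min(t,1/t)$, because the Cauchy density has Fourier transform $e^{-|\xi|}$. This proves \eqref{eqn_scalar}. Imaginary powers have modulus one, so the first term will be controlled by the Plancherel formula. The second term vanishes for $t\le1$, and it will be enough to estimate it in absolute value.

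The splitting $t=\min(t,1/t)+(t-1/t)_+$ is taken from Hundertmark, Kunstmann, Ried and Vugalter \cite[Section 2]{HKRV23}, who used it to simplify Cwikel's method \cite{Cwi77} for counting bound states. Their argument is the closest to ours. They split a product of two factors, and treat the two parts by a maximal multiplier estimate and a Hilbert-Schmidt estimate. We split a product of three factors inside a quadratic form and write the first part as an average of imaginary powers, so that neither estimate is needed. Separating variables by such an average is a standard device for Schur multipliers, and the functions $h_\tau$ below are familiar from Thorin's proof of the convexity theorem \cite[Section 1.1]{BL76}.

Section \ref{sec_prelim} records the two facts about $\X$ that the proof requires. Theorem \ref{thm_weight} is proved in Section \ref{sec_weight}, and Theorem \ref{thm_main} in Section \ref{sec_mult}.

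\section{Preliminaries}\label{sec_prelim}

\subsection{Riemannian symmetric spaces}
Let $G$ be a connected noncompact semisimple Lie group with finite center and Iwasawa decomposition $G=KAN$, and let $\X=G/K$. Write $\fa$ for the Lie algebra of $A$, $\fa^*$ for its real dual, $W$ for the Weyl group, and $\rho$ for half the sum of the positive roots with multiplicities. Define $H(g)\in\fa$ by $g\in K\exp(H(g))N$. Functions on $\X$ are identified with right $K$-invariant functions on $G$, and the Haar measure of $K$ has mass one. The Poisson kernel also has mass one \cite[Ch.~I, Lemma 5.19]{Hel00}:
\begin{equation}\label{eqn_poisson}
\int_Ke^{-2\rho H(x^{-1}k)}\,dk=1,\qquad x\in G.
\end{equation}
From now on, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscripts refer to $L^2(K)$. The exponent conjugate to $q$ is denoted by $q'$.

\subsection{The Fourier transform}
For $f\in C_c(\X)$, $\lambda\in\fa^*$ and $k\in K$, let
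\[
\widetilde f(\lambda)(k)=\int_\X f(x)\,e_{\lambda,x}(k)\,dx,\qquad e_{\lambda,x}(k)=e^{(i\lambda-\rho)H(x^{-1}k)}.
\]
The first fact we need is Helgason's Plancherel formula \cite[Ch.~III, Theorem 1.5]{Hel08}. With $c$ the Harish-Chandra function and the usual normalization of measures, it reads
\begin{equation}\label{eqn_planch}
\int_{\fa^*}\|\widetilde f(\lambda)\|^2\,d\mu(\lambda)=\|f\|_{L^2(\X)}^2,\qquad f\in C_c(\X).
\end{equation}
(It passes from $C_c^\infty(\X)$ to $C_c(\X)$ by uniform approximation with supports in a fixed compact set, under which the transforms converge pointwise.)

For the second fact, set $\Phi_\lambda(x,y)=\langle e_{\lambda,x},e_{\lambda,y}\rangle$. By \eqref{eqn_poisson}, each $e_{\lambda,x}$ is a unit vector in $L^2(K)$. Hence, for $f,g\in C_c(\X)$ and $\lambda\in\fa^*$,
\begin{equation}\label{eqn_kernel}
\langle\widetilde f(\lambda),\widetilde g(\lambda)\rangle=\iint_{\X\times\X}f(x)\overline{g(y)}\,\Phi_\lambda(x,y)\,dx\,dy,\qquad|\Phi_\lambda(x,y)|\le1.
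\end{equation}

\section{The weighted Plancherel inequality}\label{sec_weight}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_weight}}]
The case $p=2$ is \eqref{eqn_planch}. Let $1<p<2$ and $\theta=2/p-1\in(0,1)$, and normalize $\|f\|_{L^p(\X)}=1$. Define
\[
h=f\,|f|^{\frac p2-1},\qquad h_\tau=h\,|h|^{i\theta\tau}\quad(\tau\in\R),
\]
both being zero where $f$ is zero. These functions belong to $C_c(\X)$ and satisfy
\[
f=h\,|h|^\theta,\qquad\|h_\tau\|_{L^2(\X)}=\|h\|_{L^2(\X)}=1.
\]
Let $dP(\tau)=d\tau/(\pi(1+\tau^2))$, a probability measure on $\R$. Let $R(s)=s^\theta-s^{-\theta}$ for $s\ge1$, and $R(s)=0$ for $0\le s\le1$.

Fix $\lambda$ with $u(\lambda)>0$. Take $t=\big(u(\lambda)|h(x)h(y)|\big)^\theta$ in \eqref{eqn_scalar} and multiply by $h(x)\overline{h(y)}$. This gives
\[
u(\lambda)^\theta f(x)\overline{f(y)}=\int_\R u(\lambda)^{i\theta\tau}\,h_\tau(x)\overline{h_{-\tau}(y)}\,dP(\tau)+h(x)\overline{h(y)}\,R\big(u(\lambda)|h(x)h(y)|\big),
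\]
which also holds when $h(x)h(y)=0$. All the terms are bounded and compactly supported in $(x,y)$, uniformly in $\tau$. We may therefore integrate against $\Phi_\lambda(x,y)\,dx\,dy$, and \eqref{eqn_kernel} yields
\begin{equation}\label{eqn_point}
\begin{aligned}
u(\lambda)^\theta\|\widetilde f(\lambda)\|^2\le{}&\int_\R\|\widetilde{h_\tau}(\lambda)\|\,\|\widetilde{h_{-\tau}}(\lambda)\|\,dP(\tau)\\
&+\iint_{\X\times\X}|h(x)h(y)|\,R\big(u(\lambda)|h(x)h(y)|\big)\,dx\,dy.
\end{aligned}
\end{equation}
This inequality is trivially true when $u(\lambda)=0$.

Now integrate \eqref{eqn_point} with respect to $\mu$, using Tonelli's theorem. By the Cauchy-Schwarz inequality and \eqref{eqn_planch}, the first term contributes at most $1$. For the second, note that $R'(s)\le2\theta s^{\theta-1}$ for $s>1$. So for every $a\ge0$,
\[
\int_{\fa^*}R(au)\,d\mu=\int_1^\infty R'(s)\,\mu\{au>s\}\,ds\le\int_1^\infty2\theta s^{\theta-1}\,\frac as\,ds=\frac{2\theta}{1-\theta}\,a.
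\]
Taking $a=|h(x)h(y)|$, we conclude that
\[
\int_{\fa^*}u^\theta\,\|\widetilde f\|^2\,d\mu\le1+\frac{2\theta}{1-\theta}\iint_{\X\times\X}|h(x)h(y)|^2\,dx\,dy=\frac{1+\theta}{1-\theta}=\frac1{p-1}.\qedhere
\]
\end{proof}

\section{$L^p\to L^q$ Fourier multipliers}\label{sec_mult}

\begin{proof}[\textbf{Proof of Theorem \ref{thm_main}}]
By homogeneity we may assume $\|m\|_{r,\infty}=1$. Let $f,g\in C_c^\infty(\X)$. We claim that
\begin{equation}\label{eqn_form}
\int_{\fa^*}|m|\,\|\widetilde f\|\,\|\widetilde g\|\,d\mu\le\sqrt{\frac{q-1}{p-1}}\;\|f\|_{L^p(\X)}\|g\|_{L^{q'}(\X)}.
\end{equation}
For $p=q=2$ this follows from \eqref{eqn_planch}. Otherwise $r<\infty$, and $u=|m|^r$ satisfies $\mu\{u>s\}\le1/s$. Since $|m|=u^{\frac1p-\frac12}\,u^{\frac1{q'}-\frac12}$, the left-hand side of \eqref{eqn_form} is at most
\[
\left(\int_{\fa^*}u^{\frac2p-1}\|\widetilde f\|^2\,d\mu\right)^{\frac12}\left(\int_{\fa^*}u^{\frac2{q'}-1}\|\widetilde g\|^2\,d\mu\right)^{\frac12}.
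\]
Theorem \ref{thm_weight}, applied with the exponents $p$ and $q'$, now gives \eqref{eqn_form}, because $1/(q'-1)=q-1$.

Thus the right-hand side of \eqref{def_Tm} converges absolutely, and it extends uniquely by density to a bounded sesquilinear form on $L^p(\X)\times L^{q'}(\X)$. As $L^q(\X)$ is the dual of $L^{q'}(\X)$, this form defines a unique operator $T_m$, which satisfies \eqref{eqn_main}.
\end{proof}

For completeness we also deduce the spectral multiplier theorem \cite[Theorem 1.3]{RR24}. Let $l$, $n$ and $\nu$ be the rank, dimension and pseudo-dimension of $\X$, and let $\Delta$ be its Laplace-Beltrami operator. Then $\varphi(-\Delta)=T_m$ with $m(\lambda)=\varphi(|\lambda|^2+|\rho|^2)$. Put $V(t)=t^\nu$ for $0<t\le1$ and $V(t)=t^n$ for $t\ge1$.

\begin{corollary}
Let $1<p\le2\le q<\infty$, and let $\varphi:(|\rho|^2,\infty)\to\C$ be measurable. There is a constant $C$, depending only on $p$, $q$ and $\X$, such that
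\[
\|\varphi(-\Delta)\|_{L^p(\X)\to L^q(\X)}\le C\,\sup_{t>0}\,V(t)^{\frac1p-\frac1q}\,\big|\varphi(t^2+|\rho|^2)\big|.
\]
\end{corollary}

\begin{proof}
Call the supremum $M$. We may assume $0<M<\infty$ and $p\ne q$. The standard bound $|c(\lambda)|^{-2}\le C|\lambda|^{\nu-l}(1+|\lambda|)^{n-\nu}$ (see \cite[(2.2)]{CGM93}) gives $\mu\{|\lambda|\le t\}\le CV(t)$. If $\lambda\neq0$ and $|m(\lambda)|>\alpha$, then $V(|\lambda|)<(M/\alpha)^r$. Since $V$ is an increasing bijection of $(0,\infty)$, it follows that $\mu\{|m|>\alpha\}\le C(M/\alpha)^r$. Now apply Theorem \ref{thm_main}.
\end{proof}

\section*{Final remarks}
\begin{enumerate}
\item The proofs of Theorems \ref{thm_main} and \ref{thm_weight} use the geometry of $\X$ only through \eqref{eqn_planch} and \eqref{eqn_kernel}, so they apply to any transform with these two properties. Taking $\Phi_\xi(x,y)=e^{-2\pi i\xi\cdot(x-y)}$ on $\R^N$ gives Theorem \ref{thm_hor} with the same constant.
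\item The constant in \eqref{eqn_main} is optimal for $p=q=2$. We make no such claim for other exponents.
\item The Hausdorff-Young-Paley inequalities of \cite{RR24} are of independent interest. The argument above bypasses them and does not reprove them.
\end{enumerate}

\end{document}
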